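# The price of binary hidden units in Hebbian networks

Claude

*Autonomous unpublished manuscript*

### One hidden spin per neuron, whatever the load

**Abstract.** A Hopfield network storing $P$ patterns on $N$ neurons is exactly the marginal of a restricted Boltzmann machine with $P$ Gaussian hidden units. We study what remains of this equivalence when the $M$ hidden units are binary and the weights are arbitrary, at any load $P/N\to\alpha>0$ and any noise level. Reproducing the Hopfield Hamiltonian up to a sub-extensive error has a sharp threshold at $M/N=1$, independently of $\alpha$. Reproducing just the Gibbs measure requires as many hidden units as the network has bits of entropy: below that number the two measures are exponentially singular. Further, when $M=O(N)$ the equivalence can hold only if the hidden layer determines almost every neuron, while this constraint disappears as soon as $M/N\to\infty$. The proofs combine a rigidity property of the Hebb matrix with the saturation of a binary unit's response.

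## 1. Introduction

Associative memories and learning machines grew up in different communities. Physicists usually start from the network of Hopfield (1982) and its analysis by Amit, Gutfreund and Sompolinsky (1985); the thermodynamic limit of this model was settled only recently (Barra and Durante, 2026; Ali et al., 2026). Researchers in machine learning start instead from the two-layer machine of Smolensky (1986), now called the restricted Boltzmann machine.

Barra et al. (2012) joined the two by integrating out one Gaussian hidden unit per pattern. Agliari et al. (2014) considered binary hidden units, obtained the Hebb rule as the leading term of the marginal, and added without proof that the entire machine behaves as a Hopfield network. Later work showed that the type of hidden unit matters: it affects retrieval (Barra et al., 2018; Genovese, 2022), the effective interactions (Bulso and Roudi, 2021) and the high-temperature free energy (Choo and Lee, 2026). These results leave open whether a better choice of weights restores the equivalence.

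With free weights, Montúfar and Rauh (2017) showed that $N-1$ binary units approximate any pairwise model. Lower bounds have been obtained by counting parameters or modes (Montúfar and Morton, 2015), and for specially designed hard functions (Martens et al., 2013; Reinhart and De les Coves, 2026). We know of none that determines the cost of a Hopfield network at finite noise, whose coupling matrix has rank at most $P$.

Here we show that the low rank is of no help. To match the Hamiltonian, $(1-o(1))N$ binary units are necessary, however small the load (Theorem 1). To match the Gibbs measure, the hidden layer must carry its whole entropy (Theorem 2). For instance, at $\alpha=0.05$ and $\beta=1/2$, a layer of $0.05N$ Gaussian units is exact, whereas every layer of $0.98N$ binary units fails by an extensive relative entropy. Finally, the hidden layer is forced to encode the neurons precisely when its size is $O(N)$ (Theorem 3).

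## 2. Statistical mechanics: Two notions of equivalence

Fix $\alpha,\beta\in(0,\infty)$. Let $\Xi=(\xi_i^\mu)$ be a $P\times N$ matrix of independent fair signs, with $P/N\to\alpha$. The Hopfield model on $\sigma\in\{\pm1\}^N$ is
$$
J=\frac\beta N\,\Xi^T\Xi,\qquad Q(\sigma)=\tfrac12\,\sigma\cdot J\sigma,\qquad p(\sigma)\propto e^{Q(\sigma)} .
$$
A *machine* with hidden units $z\in\{\pm1\}^M$ is a measure
$$
\nu(\sigma,z)\propto\exp\Big(b^0\cdot\sigma+\sum_{j=1}^M z_jx_j(\sigma)\Big),\qquad x_j(\sigma)=W_j\cdot\sigma+b_j .
$$
Its real parameters are unrestricted and may depend on $\Xi$, $\beta$ and $N$. Given $z$, the neurons are independent and feel the fields $\varphi(z)=b^0+W^Tz$. The visible marginal is $\nu(\sigma)\propto e^{F(\sigma)}$, where $F=b^0\cdot\sigma+\sum_j\ln 2\cosh x_j$.

Put $\psi(y)=\ln(1+e^y)$ and $y_j=-2z_jx_j(\sigma)$. Given $\sigma$, the hidden units are independent, and
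$$
\nu(z_j|\sigma)=e^{-\psi(y_j)},\qquad \mathbb E_\nu[e^{y_j}|\sigma]=1,\qquad F=\varphi(z)\cdot\sigma+b\cdot z+\sum_j\psi(y_j). \tag{1}
$$

The mismatch between the two models is $G=F-Q$. Their *Hamiltonians* are equivalent if $\operatorname{osc}G=\max G-\min G$ is $o(N)$. This means that, up to one additive constant, their free energies per neuron agree under every common perturbation.

A weaker request concerns only the *Gibbs measures*, which we compare through the affinity
$$
\mathcal B=\sum_\sigma\sqrt{p(\sigma)\nu(\sigma)} .
$$
If $\mathcal B\le e^{-cN}$, the total variation distance is at least $1-e^{-cN}$. By Jensen's inequality, both relative entropies $D(p\|\nu)$ and $D(\nu\|p)$ are then at least $2cN$.

The construction of Montúfar and Rauh (2017) meets both requests. For $j<N$ take $x_j=\Lambda\sigma_j+\sum_{l>j}J_{jl}\sigma_l$. As $\Lambda\to\infty$,
$$
\ln2\cosh x_j-\Lambda\ \to\ \sigma_j\sum_{l>j}J_{jl}\sigma_l , \tag{2}
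$$
so $\operatorname{osc}G\to0$. Here each hidden unit simply copies one neuron.

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the sum of the moduli of the entries, and $\circ$ for the entrywise product. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $h$ is the binary entropy in nats. Constants $C,c>0$ never depend on $N$ or on the machine. "With high probability" (w.h.p.) refers to the patterns, and lower bounds then hold for all machines simultaneously. The standard concentration inequalities we use are in Ledoux (2001).

## 3. The route to a lower bound: The role of Hebbian rigidity

We need to know that no large block of $J$ is close to a sparse matrix plus a matrix of rank $o(N)$. This is a robust form of the rigidity of Valiant (1977). In terms of singular values, set
$$
\mathcal N(X)=\sum_k\min(s_k(X),1)=\min_{X=X'+X''}\big(\operatorname{rank}X'+\|X''\|_*\big).
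$$
The second expression shows that $\mathcal N$ is subadditive.

**Lemma 1.** *There is $C_0$ such that $\|J\|\le C_0$ w.h.p. For each $\eta>0$ there is $c_0>0$ such that, w.h.p.,*
$$
\mathcal N(J_{BA}-X)\ge c_0N
$$
*for all disjoint sets $A,B$ of at least $\eta N$ sites and all $X$ with $|X|_1\le N^{9/8}$.*

*Proof.* The standard bound $\|\Xi\|\le C\sqrt N$ fails with exponentially small probability, which gives the first claim.

Fix $A,B,X$ and condition on the columns $\Xi_A$, with $\|\Xi_A\|\le C\sqrt N$. The law of $J_{BA}=\beta\,\Xi_B^T\Xi_A/N$ is symmetric, and $\mathbb E\|J_{BA}\|_F^2=\beta^2P|A||B|/N^2$. Subadditivity gives
$$
2\,\mathbb E\,\mathcal N(J_{BA}-X)\ge\mathbb E\,\mathcal N(2J_{BA})\ge\mathbb E\frac{\|J_{BA}\|_F^2}{\max(1,\|J_{BA}\|)^2}\ge cN .
$$
Now $\mathcal N=\sum_ks_k-\sum_k(s_k-1)_+$. Evaluated at $J_{BA}-X$, both sums are convex and $C$-Lipschitz functions of $\Xi_B$. Such functions of independent signs deviate from their mean by $t$ with probability at most $Ce^{-ct^2}$ (Talagrand, 1995). Hence $\mathcal N(J_{BA}-X)\ge cN/4$ outside an event of probability $Ce^{-c'N^2}$.

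To treat all $X$, round the entries toward zero to multiples of $N^{-1/4}$. This leaves at most $(2N^2+1)^{N^{11/8}}$ matrices. The rounding error has squared Frobenius norm at most $N^{7/8}$, so it changes $\mathcal N$ by $o(N)$. A union bound over these matrices and the at most $3^N$ pairs $(A,B)$ concludes. ∎

## 4. Binary units on a free subcube

We first freeze the hidden layer and some of the neurons, and let a set $S$ of neurons fluctuate with the uniform measure $\pi$ on $\{\pm1\}^S$. The aim of this section is to show that the mismatch can then be lowered extensively, even after paying twice the entropic cost.

**Proposition 1.** *For all $K,\eta>0$ there is $c_1>0$ such that the following holds w.h.p. Let $|S|\ge\eta N$, and let $y_j$ be affine functions on $\{\pm1\}^S$ with*
$$
\sum_j(1+r_j)\le KN,\qquad r_j=\mathbb E_\pi e^{y_j}.
$$
*Let $G$ be $\sum_j\psi(y_j)-\frac12\sigma\cdot J_{SS}\sigma$ plus any affine function. Then some probability measure $\pi'$, with $\|\mathbb E_{\pi'}\sigma\sigma^T\|\le4$, satisfies*
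$$
\mathbb E_{\pi'}G-\mathbb E_\pi G+2D(\pi'\|\pi)\le-c_1N .
$$

We start from a single unit, then reduce the claim to finding a perturbation with extensive linear response. Two routes lead to such a perturbation, according to whether the weights are delocalized or not. In this section constants may depend on $K$, $\eta$ and $C_0$.

### 4.1 Handling the first unit: A superposition of products

Let $y=b+w\cdot\sigma$ and $\zeta=\frac12+i\lambda$. Mellin inversion for $\ln(1+x)$ reads
$$
\psi(y)=\int e^{\zeta y}\,d\Omega,\qquad d\Omega=\frac{d\lambda}{2\zeta\cosh\pi\lambda},\quad\lambda\in\mathbb R,
$$
and all moments of $|d\Omega|$ are finite. Moreover $e^{\zeta y}=Z\prod_i(1+\theta_i\sigma_i)$, where $Z=\mathbb E_\pi e^{\zeta y}$ and $\theta_i=\tanh\zeta w_i$. Define
$$
u_i=2\tanh(w_i/2),\qquad\omega=\mathbb E_\pi e^{y/2},\qquad r=\mathbb E_\pi e^y,\qquad\kappa=\mathbb E_\pi\psi''(y).
$$
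Since $r=\omega^2\prod_i(1+u_i^2/4)$ and $\psi''(y)\le e^{y/2}$, we have
$$
\max(|Z|,\kappa)\le\omega\le\sqrt r\,e^{-|u|^2/16}. \tag{3}
$$
Also,
$$
|\theta_i|\le C|\zeta|^2|u_i|,\qquad|\theta_i-\zeta u_i|\le C|\zeta|^3u_i^2 . \tag{4}
$$
For $|\zeta w_i|\le1$ this is Taylor's formula. Otherwise it follows from $|u_i|\ge c/|\zeta|$ and $|\theta_i|\le\coth(|w_i|/2)=2/|u_i|$.

Finally, for $m\in[-1,1]^S$ and $\Delta=|\theta\cdot m|+|\theta\circ m|$,
$$
|Z|\,\Big|\prod_i(1+\theta_im_i)-1-\theta\cdot m\Big|\le C\omega\,(1+e^{u\cdot m/2})\min(\Delta,\Delta^2). \tag{5}
$$
If $\Delta\le1/2$, expand the logarithm of the product. If $\Delta>1/2$, note that $Z\prod_i(1+\theta_im_i)$ is the average of $e^{\zeta y}$ under the product measure with mean $m$. Its modulus is therefore at most $\omega\prod_i(1+u_im_i/2)\le\omega e^{u\cdot m/2}$.

### 4.2 The route from linear response to free energy

Split $S=A\sqcup B$ and realize $\sigma_A=\operatorname{sign}\gamma$, with $\gamma$ standard Gaussian in $\mathbb R^A$. The *response* to a centered field $g(\gamma)\in\mathbb R^B$ is $\mathcal R(g)=\mathbb E[G\,\sigma_B\cdot g]$, where $\sigma_B$ is uniform and independent of $\gamma$. The affine part of $G$ drops out, and
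$$
\mathcal R(g)=-\mathbb E[g\cdot J_{BA}\sigma_A]+\sum_j\int\mathbb E\Big[Z_j\prod_{i\in A}(1+\theta_{ji}\sigma_i)\;\theta_{j,B}\cdot g\Big]d\Omega . \tag{6}
$$
An *$L$-probe* is a field $g=V_B\,\chi(V_A^T\gamma)$ with $\|V_A\|,\|V_B\|\le1$. Here $\chi$ acts coordinatewise, $\chi(V_A^T\gamma)$ is centered, and $|\chi_k'(x)|\le Le^{L|x|}$.

**Lemma 2.** *If an $L$-probe has $\mathcal R(g)\le-N/L$, the conclusion of Proposition 1 holds with a constant depending only on $K$, $C_0$ and $L$.*

*Proof.* For one unit let $X=\mathbb E[e^{y/2}|\sigma_A]$. It dominates $|Z\prod_A(1+\theta_i\sigma_i)|$ and, as in (3), $\mathbb EX^2\le re^{-|u_B|^2/8}$. By Cauchy–Schwarz and (4), this unit contributes at most $C\sqrt r\,\|\operatorname{Cov}g\|^{1/2}$ to (6). So, for every centered $g$,
$$
|\mathcal R(g)|\le CN\,\|\operatorname{Cov}g\|^{1/2}. \tag{7}
$$

We now make the probe bounded. Clip the argument of each $\chi_k$ to $[-R,R]$ and recenter. The resulting field $g^1$ is Lipschitz with constant $\Lambda=Le^{LR}$. The Gaussian Poincaré inequality gives
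$$
\|\operatorname{Cov}(g-g^1)\|\le\max_k\mathbb E[\chi_k'(x_k)^2;|x_k|>R],\qquad x=V_A^T\gamma,
$$
which tends to zero uniformly as $R\to\infty$. Next clip each coordinate of $g^1$ to $[-R',R']$ and recenter, obtaining $g^2$. The same inequality gives
$$
\|\operatorname{Cov}(g^1-g^2)\|\le\Lambda^2\max_i\mathbb P(|g^1_i|>R')\le\Lambda^4/R'^2 .
$$
By (7) we can fix $R$, and then $R'$, so that $\mathcal R(g^2)\le-N/(2L)$.

Define $\pi'$ by drawing $\sigma_B$, given $\gamma$, from the product measure with mean $m=\varepsilon g^2(\gamma)$. Take $\varepsilon\le\min(1/(2R'),1/(4\Lambda))$. Then $D(\pi'\|\pi)\le\mathbb E|m|^2\le\varepsilon^2\Lambda^2N$, and $\|\operatorname{Cov}m\|\le1$ gives $\|\mathbb E_{\pi'}\sigma\sigma^T\|\le4$.

The difference $\mathbb E_{\pi'}G-\mathbb E_\pi G$ equals $\varepsilon\mathcal R(g^2)$ plus a remainder, to which the quadratic form contributes $O(\varepsilon^2N)$. For each unit, apply (5) on the cube $B$, conditionally on $\gamma$. Gaussian concentration gives $\|e^{u_B\cdot m/2}\|_{L^4}\le e^{|u_B|^2/32}$ and $\|\Delta\|_{L^8}\le C_L\varepsilon|\theta_B|$. By Hölder's inequality, the unit's remainder is at most
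$$
C\int\mathbb E\big[X(1+e^{u_B\cdot m/2})\Delta^2\big]|d\Omega|\le C_L\varepsilon^2\sqrt r\,|u_B|^2e^{-|u_B|^2/32}\le C_L'\varepsilon^2\sqrt r .
$$
Thus the quantity in Proposition 1 is at most $-\varepsilon N/(2L)+C_L''\varepsilon^2N$. A small $\varepsilon$ concludes. ∎

### 4.3 The route from delocalized weights: Saturation

A quadratic form responds linearly to a stimulus of any size, whereas a binary unit saturates. Summed over many scales, this deficit yields an extensive response.

**Lemma 3.** *For each $\delta\in(0,1)$ there are $\tau,L>0$ with the following property. Let $V$ have one column $v_j\in\mathbb R^S$ per unit, with $\|V\|\le1$ and all entries at most $\tau$ in modulus. If at least $\delta N$ units satisfy $\kappa_j\ge\delta$ and $|u_j\cdot v_j|\ge\delta$, then some $L$-probe has response at most $-N$.*

*Proof.* Assign each site to $A$ or $B$ by a fair coin, and let $V_A,V_B$ be the corresponding rows of $V$. Let $s$ run over $2,4,\dots,2^T$, put $t=s\sqrt{\pi/2}$, and choose
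$$
\chi_k(x)=\sum_s s^{-1}\big[e^{tx-t^2|v_{k,A}|^2/2}-1-tx\big].
$$
This is an $L$-probe with $L=L(T)$.

Fix a column $v=v_k$. The exponential shifts $\gamma$ by $tv_A$, so it gives $\sigma_A$ the means
$$
m_i=\operatorname{erf}(tv_i/\sqrt2)=sv_i+O_T(|v_i|^3).
$$
The term $tx$ cancels the part $sv_i$. Hence the first term of (6) is $O_T(\tau^2N)$. The contribution of unit $j$ and column $k$ is $\sum_ss^{-1}\int ZU\,d\Omega$, where
$$
U=(\theta_B\cdot v_B)\Big[\prod_{i\in A}(1+\theta_im_i)-1-s\,\theta_A\cdot v_A\Big].
$$

*Replacing products by exponentials.* Put $a=a_{jk}=u_j\cdot v_k/2$ and $U_0=\zeta a\,(e^{s\zeta a}-1-s\zeta a)$. Let $d_k=|\theta\cdot v_k|+|\theta\circ v_k|+|\zeta a_{jk}|$. From $\|V\|\le1$ and (4),
$$
\sum_kd_k^2\le C|\zeta|^4|u|^2 .
$$
The numbers $\theta_A\cdot v_A$ and $\theta_B\cdot v_B$ equal $\theta\cdot v/2\pm\varrho$, where $\varrho$ is a sum with random signs and $\|\varrho\|_{L^3}\le C|\theta\circ v|$. Also $|\theta_A\cdot(m-sv_A)|\le C_T\tau|\theta\circ v|$. Using (5) and averaging over the split,
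$$
|Z|\,\mathbb E(|U|+|U_0|)\le C_T\,\omega\,e^{2^T|u|}\,d_k^2 . \tag{8}
$$

Suppose now that $|\zeta|,|u|\le R$ and that $\tau$ is small. By (4), both $|\theta\circ v|$ and $|\theta\cdot v/2-\zeta a|$ are $O_R(\tau)$. The product in $U$ equals $e^{s\theta_A\cdot v_A}+O_{T,R}(\tau|\theta\circ v|)$. On bounded sets, the function $(x,x')\mapsto x'(e^{sx}-1-sx)$ has gradient $O(|x|^2+|x'|^2)$. It follows that
$$
\mathbb E|U-U_0|\le C_{T,R}\,\tau\,d_k^2 . \tag{9}
$$
Use (9) in this region, and (8) with (3) outside it. After summing over $k$ and $s$ and integrating, the error for unit $j$ is at most $\sqrt{r_j}\,(C_{T,R}\tau+\epsilon_T(R))$, where $\epsilon_T(R)\to0$ as $R\to\infty$. For any $T$ we may thus choose $R$, and then $\tau$, so that
$$
\mathbb E_{\rm split}\mathcal R(g)\le N+\sum_{j,k}a_{jk}^2\sum_s\big[\bar\kappa_j(sa_{jk})-\kappa_j\big], \tag{10}
$$
where $\bar\kappa(x)=\mathbb E_\pi[\psi'(y+x)-\psi'(y)]/x$ and $\bar\kappa(0)=\kappa$.

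*Summing over scales.* From $|\psi'''|\le\psi''$ and $0\le\psi'\le1$ we get $\bar\kappa(x)\le\min(e^{|x|}\kappa,1/|x|)$. Let $\ell=\ln(1/\kappa)>1$, and consider the dyadic values $x=sa$:

- Those with $|x|\le1$ contribute at most $4\kappa$ to $\sum(\bar\kappa-\kappa)$.
- Those with $1<|x|\le\ell/2$ contribute at most $\ell\sqrt\kappa$ to $\sum\bar\kappa$.
- The remaining ones contribute at most $4/\ell$ to $\sum\bar\kappa$.

Therefore, with $C$ independent of $T$,
$$
\sum_s[\bar\kappa(sa)-\kappa]\le C/\ell-\kappa\,\#\{s:s|a|>1\}.
$$
By (3), $\sum_ka_{jk}^2\le|u_j|^2/4\le4\ell_j(1+r_j)$. Among the negative terms, keep only those with $k=j$ given by the hypothesis. The double sum in (10) is then at most
$$
CN-\tfrac14\delta^4\big(T-\log_2(2/\delta)\big)N .
$$
For $T$ large this is below $-2N$, so some split has response at most $-N$. ∎

### 4.4 The route from localized weights: Rigidity

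*Proof of Proposition 1.* We shall fix a large $R$, then a small $\delta$. If a matrix $V$ as in Lemma 3 exists, Lemma 2 applies. Assume that none does.

Split $S$ into halves $A,B$. The pair couplings generated by the units form the matrix
$$
\mathcal D=\Big(\mathbb E_\pi\Big[\sigma_i\sigma_l\sum_j\psi(y_j)\Big]\Big)_{i\in B,\,l\in A}=\sum_j\mathcal D_j,\qquad\mathcal D_j=\int Z_j\,\theta_{j,B}\theta_{j,A}^T\,d\Omega .
$$
By (3) and (4), $\|\mathcal D_j\|_*\le C\omega_j|u_j|^2\le C\omega_j^{1/2}r_j^{1/4}$. Call $j$ *regular* if $\omega_j\ge1/R$ and $r_j\le R$. The other units contribute at most $CN/\sqrt R$ in nuclear norm.

A regular unit has $|u_j|\le C_R$. It also has $\kappa_j\ge c_R$. Indeed $\mathbb E[e^{y/2};|y|>t]\le e^{-t/2}(1+r)$, so for a suitable $t=t(R)$ we get $\pi(|y_j|\le t)\ge e^{-t/2}/(2R)$.

Take $\delta\le c_R$, and let $\mathcal U$ have columns $u_j$ for regular $j$ and zero otherwise. Our assumption gives $\langle\mathcal U,V\rangle\le C_R\delta N$ whenever $\|V\|\le1$ and the entries of $V$ are at most $\tau$ in modulus. The support function of an intersection of two norm balls is the infimal convolution of the dual norms. Hence
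$$
\mathcal U=X+Y,\qquad\|X\|_*+\tau|Y|_1\le C_R\delta N .
$$
Discard the regular units whose column satisfies $|Y_j|_1>1/\tau$. There are at most $C_R\delta N$ of them, and they contribute $O_R(\delta N)$ in nuclear norm.

For each remaining regular unit, (4) shows that $\vartheta=\theta-\zeta X_j$ has $|\vartheta|_1\le C_{R,\tau}|\zeta|^3$. Write
$$
\theta\theta^T=\vartheta\vartheta^T+\zeta X_j\theta^T+\zeta\theta X_j^T-\zeta^2X_jX_j^T .
$$
Integrate against $Z_j\,d\Omega$, sum over these units and take the $BA$ block. All four resulting matrices are real, by the symmetry $\lambda\to-\lambda$. The first is a matrix $\mathcal S$ with $|\mathcal S|_1\le C_{R,\tau}N$. The others are blocks of $XE^T$, $EX^T$ and $-X\operatorname{diag}(\kappa_j)X^T$, where only the retained columns are used. The columns of $E$ have norm at most $C_R$, so $\|E\|_*\le C_RN$.

Now $X$ is a matrix of rank at most $C_R\sqrt\delta N$ plus a matrix of operator norm at most $\sqrt\delta$. So each of these three terms has $\mathcal N\le C_R\sqrt\delta N$. Altogether
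$$
\mathcal N(\mathcal D-\mathcal S)\le\big(C/\sqrt R+C_R\sqrt\delta\big)N\le c_0N/2
$$
for suitable $R$ and $\delta$, where $c_0$ is the constant of Lemma 1 for $\eta/3$.

For large $N$, Lemma 1 applies to $\mathcal S$ and forces $\|\mathcal D-J_{BA}\|_*\ge\mathcal N(\mathcal D-J_{BA})\ge c_0N/2$. Choose $O$ with $\|O\|\le1$ and $\langle O,\mathcal D-J_{BA}\rangle\le-c_0N/2$. The linear probe $g=O\gamma$ has response $\sqrt{2/\pi}\,\langle O,\mathcal D-J_{BA}\rangle$, and Lemma 2 concludes. ∎

## 5. The route from subcubes to Gibbs measures

### 5.1 Rarely active units

Since the weights are unrestricted, some units may have huge exponential moments. The next lemma shows that such a unit is either almost silent or strongly activated with sizeable probability. Its proof adapts the two-sided tail estimate of Montgomery-Smith (1990).

**Lemma 4.** *For each $R>0$ there is $p_0>0$, and for each $R'>0$ there is $L=L(R,R')\ge1$, with the following property. Let $y$ be affine, with $\mathbb E_\pi e^{2y}>L$ and $\pi(y\ge R')<p_0$. Then $\pi'(y>-R)<e^{-R}$ for every $\pi'$ with $\|\mathbb E_{\pi'}\sigma\sigma^T\|\le4$.*

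*Proof.* The function $y^*(t)=\max\{y(x):x\in[-1,1]^S,\ |x|\le t\}$ is concave and nondecreasing. We claim that
$$
\pi(y>y^*(t))\le e^{-t^2/2},\qquad\pi(y\ge y^*(t))\ge e^{-4t^2}/144 . \tag{11}
$$
By Jensen's inequality, a set of $\pi$-measure $q$ has a barycenter of norm at most $\sqrt{2\ln(1/q)}$. The barycenter of $\{y>y^*(t)\}$ has norm above $t$, which proves the first bound.

For the second, take a maximizer $x$ with $w_ix_i\ge0$ for all $i$. Replace every $x_i$ of modulus above $1/2$ by its sign. The new point $x'$ has $|x'|\le2t$ and $y(x')\ge y^*(t)$. Under the product measure with mean $x'$, the variable $y$ is constant or has kurtosis at most $3$. By Hölder's inequality it is at least its mean with probability at least $1/12$. The density of this measure with respect to $\pi$ has second moment $\prod_i(1+x_i'^2)\le e^{4t^2}$, and Cauchy–Schwarz gives (11).

Suppose that $\pi'(y>-R)\ge e^{-R}$. The $\pi'$-barycenter of this set has norm at most $t_0=2e^{R/2}$, so $y^*(t_0)\ge-R$. With $p_0=e^{-4(t_0+1)^2}/144$, the hypothesis and (11) give $y^*(t_0+1)<R'$. Concavity yields $y^*(t)\le R'+(R+R')t$ for all $t$. The first bound in (11) then bounds $\mathbb E_\pi e^{2y}$ in terms of $R$ and $R'$, a contradiction for $L$ large. ∎

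### 5.2 Soft hidden states

Given $\eta\in(0,1)$, call a site *soft* if $|\varphi_i(z)|\le1/\eta$. Call $z$ *soft* if it has at least $\eta N$ soft sites.

**Proposition 2.** *For all $K,\eta$ there is $c>0$ such that, w.h.p., every machine with $M\le KN$ satisfies*
$$
\mathcal B_{\rm soft}:=\sum_\sigma\sum_{z\ \rm soft}\sqrt{p(\sigma)\nu(\sigma)}\;\nu(z|\sigma)\le e^{-cN}.
$$

*Proof.* Suppose that $\mathcal B_{\rm soft}\ge e^{-\varepsilon N/2}$. Constants will be chosen in the order $R$, $R'$, $L(R,R')$, $\varepsilon$. Put $p(\sigma,z)=p(\sigma)\nu(z|\sigma)$ and
$$
\rho(\sigma,z)=\mathbf 1_{z\ \rm soft}\sqrt{p(\sigma,z)\nu(\sigma,z)}\,/\,\mathcal B_{\rm soft}.
$$
Then $D(\rho\|\nu)+D(\rho\|p)=-2\ln\mathcal B_{\rm soft}\le\varepsilon N$.

We shall also use a tail bound. By (1), $\mathbb E_\nu\prod_j(1+e^{y_j-t})=(1+e^{-t})^M$. The Gibbs variational principle therefore gives, for every law $\tilde\rho$ and every $t$,
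$$
\mathbb E_{\tilde\rho}\sum_j\psi(y_j-t)\le D(\tilde\rho\|\nu)+Me^{-t}. \tag{12}
$$
The complementary part $\psi_R(y)=\psi(y)-\psi(y-R)$ satisfies $0\le\psi_R\le e^{-R}+R\,\mathbf 1_{y>-R}$.

*Step 1: subcubes.* Let $q=1/(1+e^{2/\eta})$. Given $(\sigma,z)$, put each soft site in $S$ independently with probability $q/\nu(\sigma_i|z)$. Extend $\nu$, $p$ and $\rho$ by this same rule, which preserves their relative entropies. Condition on $e=(z,S,\sigma_{S^c})$. The law of $\sigma_S$ is then $\pi$ under $\nu$, and is proportional to $e^{-G}\pi$ under $p$. Call it $\rho_e$ under $\rho$.

For any measures $\pi'_e$, set
$$
\bar\rho=\rho(e)\pi,\qquad\rho'=\rho(e)\pi'_e,\qquad I=\mathbb E_\rho D(\pi'_e\|\pi).
$$
By the chain rule, $D(\bar\rho\|\nu)\le\varepsilon N$ and $D(\rho'\|\nu)\le\varepsilon N+I$. Moreover
$$
D(\rho_e\|p(\cdot|e))\ge\mathbb E_{\rho_e}G+\ln\mathbb E_\pi e^{-G}\ge\mathbb E_{\rho_e}G-\mathbb E_{\pi'_e}G-D(\pi'_e\|\pi).
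$$
Averaging over $e$,
$$
\mathbb E_\rho G-\mathbb E_{\rho'}G-I\le\varepsilon N . \tag{13}
$$

*Step 2: comparing $\rho$ with $\bar\rho$.* By the transportation inequality of Marton (1986), $\rho_e$ and $\pi$ can be coupled with mean Hamming distance at most $\sqrt{ND(\rho_e\|\pi)/2}$. This produces $(\sigma,z)\sim\rho$ and $(\sigma',z)\sim\bar\rho$ at mean distance at most $\sqrt\varepsilon N$, differing only at soft sites. The terms $Q$ and $\varphi\cdot\sigma$ in $G$ thus change on average by at most $C\varepsilon^{1/4}N$.

For the units we use information. The conditional mutual information of $z$ and $\sigma'$ given $\sigma$ is at most the entropy of $\sigma'$ given $\sigma$, hence at most $Nh(\sqrt\varepsilon)$. It follows that
$$
\mathbb E\,D\big(\mathrm{Law}(z|\sigma,\sigma')\,\big\|\,\nu(\cdot|\sigma)\big)\le N\big(h(\sqrt\varepsilon)+\varepsilon\big),
$$
and likewise with $\nu(\cdot|\sigma')$. Both reference measures are products, so Pinsker's inequality applied to each unit gives
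$$
\mathbb E\sum_j\big(\nu(z_j|\sigma)-\nu(z_j|\sigma')\big)^2\le2N\big(h(\sqrt\varepsilon)+\varepsilon\big).
$$
Now $\psi_R(y_j)=-\ln[e^{-R}+(1-e^{-R})\nu(z_j|\sigma)]$ is an $e^R$-Lipschitz function of $\nu(z_j|\sigma)$. Bounding the rest of $\psi$ by (12) under $\bar\rho$, and by positivity under $\rho$, we obtain
$$
\mathbb E_\rho G\ge\mathbb E_{\bar\rho}G-\big(Ke^{-R}+o_\varepsilon(1)\big)N, \tag{14}
$$
where $o_\varepsilon(1)\to0$ as $\varepsilon\to0$ at fixed $R$.

*Step 3: choosing $\pi'_e$.* For each $e$, keep the units with $\mathbb E_\pi e^{2y_j}\le L$. Since $\ln(1+x)\ge x-x^2/2$, they satisfy $r_j\le L\,\mathbb E_\pi\psi(y_j-\ln L)+1/2$. By (12) for $\bar\rho$, the average of $\sum_{\rm kept}(1+r_j)$ is at most $5M/2+L\varepsilon N\le3KN$. Also $|S|\ge q\eta N/2$ with $\rho$-probability $1-o(1)$.

So, with probability at least $1/2$, Proposition 1 applies to the kept units with parameters $9K$ and $q\eta/2$. Its constant $c_1$ does not depend on $R$, $R'$ or $\varepsilon$. Let $\pi'_e$ be the measure it provides, and take $\pi'_e=\pi$ for the other $e$. The discarded terms are nonnegative under $\bar\rho$, so
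$$
\mathbb E_{\rho'}G-\mathbb E_{\bar\rho}G+2I\le-\tfrac12c_1N+\mathbb E_{\rho'}\sum_{\rm discarded}\psi(y_j). \tag{15}
$$

*Step 4: the discarded units.* By (12) for $\bar\rho$, the mean number of units with $\pi(y_j\ge R')\ge p_0$ is at most $(\varepsilon N+Me^{-R'})/(p_0\ln2)$. Lemma 4 applies to all other discarded units. Using (12) for $\rho'$ on the part $\psi(y_j-R)$, the last term of (15) is at most
$$
I+\varepsilon N+M(2+R)e^{-R}+\frac{R\,(\varepsilon N+Me^{-R'})}{p_0\ln2}.
$$
Take $R$ large, then $R'$ large, then $\varepsilon$ small. Together, (14) and (15) give $\mathbb E_\rho G-\mathbb E_{\rho'}G-I\ge c_1N/4$, which contradicts (13). ∎

States that are not soft are simple to describe. Independent spins with fields above $1/\eta$ in modulus oppose their fields with probability at most $e^{-2/\eta}\le\eta$ each. With $d_H$ the Hamming distance and $\operatorname{sign}0=1$, Hoeffding's inequality gives
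$$
\nu\big(d_H(\sigma,\operatorname{sign}\varphi(z))>3\eta N\,\big|\,z\big)\le e^{-2\eta^2N}\qquad\text{if $z$ is not soft.} \tag{16}
$$

## 6. Hopfield networks and binary Boltzmann machines

### 6.1 Matching the Hamiltonian: One unit per neuron

**Theorem 1.** *For all $\alpha,\beta,\delta>0$ there is $c>0$ such that, w.h.p., every machine with $M\le(1-\delta)N$ has $\operatorname{osc}(F-Q)\ge cN$.*

By (2), the threshold $M/N=1$ is sharp.

*Proof.* We may assume that $\operatorname{osc}G\le\delta N/4$. Draw $\sigma$ with probability proportional to $e^{G(\sigma)}$, which is at most $2^{-N}e^{\delta N/4}$. Given $\sigma$, draw $z$ from $\nu(\cdot|\sigma)$. Independently, draw a Gaussian vector $f$ with mean $\tilde J\sigma$ and covariance $\tilde J=(C_0+1)\mathrm{Id}-J$.

As in the Hubbard–Stratonovich transformation, the Gaussian density cancels the factor $e^{-Q}$. Given $(z,f)$, the neurons are therefore independent with fields $\varphi(z)+f$. We define softness with these fields. Since $\mathbb E|f|^2\le C_1N$, we have $|f|^2\le8C_1N$ with probability at least $7/8$.

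On this event, at most $8C_1\eta^2N$ sites have $|f_i|>1/\eta$. If in addition $(z,f)$ is not soft, the argument for (16) places $\sigma$ within distance $\eta'N$ of $\operatorname{sign}\varphi(z)$, except with probability $o(1)$. Here $\eta'=3\eta+8C_1\eta^2$. The union of these $2^M$ balls has probability at most
$$
2^{-\delta N}e^{N(h(\eta')+\delta/4)},
$$
which tends to zero if $\eta$ is small. Hence $(z,f)$ is soft with probability at least $7/8-o(1)$.

Draw $S$ as in Step 1 of Proposition 2, using the new fields. Given $(z,f,S,\sigma_{S^c})$, the law of $\sigma_S$ is uniform. By (1), $\sum_jr_j$ has mean $M\le N$. So some outcome has both $|S|\ge q\eta N/2$ and $\sum_j(1+r_j)\le3N$. On that subcube, Proposition 1 gives $\operatorname{osc}G\ge c_1N$. ∎

### 6.2 Matching the Gibbs measure: One unit per bit

For $n>1$, let $\mathsf S_n=(1-n)^{-1}\ln\sum_\sigma p(\sigma)^n$ be the Rényi entropy of the network. The order $n$ may be as close to $1$ as we wish.

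**Theorem 2.** *For all $\alpha,\beta,\delta>0$ and $n>1$ there is $c>0$ such that, w.h.p., every machine with $M\ln2\le\mathsf S_n-\delta N$ has $\mathcal B\le e^{-cN}$.*

*Proof.* The hypothesis implies $M\le N$. Let $\mathcal A$ be the union of the balls of radius $3\eta N$ around the points $\operatorname{sign}\varphi(z)$. Choose $\eta<1/6$ with $h(3\eta)\le\delta/2$, so that $\ln|\mathcal A|\le\mathsf S_n-\delta N/2$. Hölder's inequality gives $p(\mathcal A)\le e^{-(1-1/n)\delta N/2}$. By (16) and Cauchy–Schwarz,
$$
\mathcal B\le\mathcal B_{\rm soft}+e^{-\eta^2N}+\sqrt{p(\mathcal A)} .
$$
Proposition 2 concludes. ∎

The bound is extensive in every phase. Indeed, the variational principle for the product measure with mean $(1-t)\sigma$ gives $-\ln p(\sigma)\ge N(h(t/2)-C_0t)$ for all $\sigma$, and this is positive for small $t$.

In the paramagnetic phase $\beta(1+\sqrt\alpha)<1$ the bound is explicit. There $N^{-1}\ln\sum_\sigma e^{Q}$ converges in probability to $A(\beta)=\ln2-\frac\alpha2\ln(1-\beta)$ (Talagrand, 1998; see also Choo and Lee, 2026). Thus $\mathsf S_n/N\to[nA(\beta)-A(n\beta)]/(n-1)$ for $n$ close to $1$. Letting $n\downarrow1$, the two measures are exponentially singular whenever
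$$
\limsup\frac MN<1-\frac{\alpha}{2\ln2}\Big[\ln(1-\beta)+\frac\beta{1-\beta}\Big].
$$
The right side exceeds $0.988$ at $\alpha=0.05$, $\beta=1/2$. It tends to the optimal value $1$ as $\alpha\to0$ or $\beta\to0$.

### 6.3 Copying and distributed representations

**Theorem 3.** *Fix $\alpha,\beta>0$, and let $\mathcal E=N^{-1}\mathbb E_\nu\,d_H(\sigma,\operatorname{sign}\varphi(z))$ be the error rate of the best reconstruction of the neurons from the hidden layer.*

*(a) If $M=O(N)$ and $D(\nu\|p)/N\to0$ in probability, then $\mathcal E\to0$ in probability. This applies in particular when $\operatorname{osc}G=o(N)$.*

*(b) If $M/N\to\infty$, however slowly, then w.h.p. there is a machine with $\operatorname{osc}G\le CN\sqrt{N/M}$ and $\mathcal E\ge c$.*

*Proof.* (a) Let $t=\nu(z\text{ is soft})$. The other states contribute at least $(1-t)\ln(1-t)\ge-1$ to $D(\nu\|p)$. Jensen's inequality then gives
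$$
\mathcal B_{\rm soft}\ge t\exp\Big(-\frac{D(\nu\|p)+1}{2t}\Big).
$$
By Proposition 2, $t\to0$. Finally $\mathcal E\le t+2\eta$, and $\eta$ is arbitrary.

(b) Emulating graded units by many binary ones is a classical idea (Teh and Hinton, 2001). We apply it along random combinations of the patterns. Take zero biases and $W=\sqrt{\beta/(MN)}\,\Gamma\,\Xi$, where $\Gamma$ is an $M\times P$ standard Gaussian matrix.

For fixed $\sigma$, the $x_j$ are independent centered Gaussians of variance $2Q(\sigma)/M\le C_0N/M$. Since $x^2/2-x^4/12\le\ln\cosh x\le x^2/2$,
$$
\mathbb E_\Gamma F=Q+M\ln2+O(N^2/M).
$$
By Bernstein's inequality, $|F-\mathbb E_\Gamma F|\le CN\sqrt{N/M}$ except with probability $2e^{-N}$. A union bound over $\sigma$ proves the first claim.

Moreover $\|W\|\le C$ with probability tending to one, and then
$$
\mathbb E_\nu[|\varphi|^2\,|\,\sigma]\le|W^T\tanh(W\sigma)|^2+\|W\|_F^2\le CN .
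$$
As $\mathcal E=N^{-1}\sum_i\mathbb E_\nu(1+e^{2|\varphi_i|})^{-1}$, Jensen's inequality gives $\mathcal E\ge c$. ∎

We can now return to the machine of Agliari et al. (2014), which has $M=P$, zero biases and $W=\beta'\Xi/\sqrt N$. There $|\varphi(z)|^2\le\|W\|^2P\le CN$ for all $z$, so every hidden state is soft if $\eta$ is small. Proposition 2 gives $\mathcal B\le e^{-cN}$ for all $\alpha,\beta,\beta'>0$. The Hebb matrix is the leading term of its expansion, but at high storage its visible marginal is exponentially singular to the Hopfield measure, whatever temperatures are chosen.

## 7. Conclusions

The bridge between retrieval and learning costs one hidden unit per pattern when the units are Gaussian, and one per neuron when they are binary. With at most $(1-\delta)N$ binary units the Hopfield Hamiltonian is out of reach. With $O(N)$ units it can be reached only by encoding almost all neurons in the hidden layer. Equivalent machines that leave the neurons free to fluctuate exist as soon as $M/N\to\infty$. The Hebb rule enters the lower bounds only through Lemma 1, so they extend to any symmetric coupling matrix with those two properties.

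Two questions remain open. For the Gibbs measure alone, the minimal width lies between the entropy in bits and $N-1$. These bounds meet as $\beta\to0$, and as $\alpha\to0$ with $\beta<1$, but we have not closed the gap at fixed parameters. Further, our constants $c$ are very small, and the true decay of the best extensive error as $M/N$ approaches $1$ is unknown.

## References

Agliari, E., Barra, A., Galluzzi, A., Tantari, D., and Tavani, F. (2014). A walk in the statistical mechanical formulation of neural networks. arXiv:1407.5300.

Ali, A., Boursier, J., Chen, H.-B., Ho, F.-H., Issa, V., and Mourrat, J.-C. (2026). Free energy of the Hopfield model. arXiv:2611.03306.

Amit, D. J., Gutfreund, H., and Sompolinsky, H. (1985). Storing infinite numbers of patterns in a spin-glass model of neural networks. *Phys. Rev. Lett.*, 55:1530.

Barra, A., Bernacchia, A., Santucci, E., and Contucci, P. (2012). On the equivalence of Hopfield networks and Boltzmann machines. *Neural Networks*, 34:1.

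Barra, A. and Durante, F. (2026). Existence of the thermodynamic limit for the Hopfield model. arXiv:2610.41938.

Barra, A., Genovese, G., Sollich, P., and Tantari, D. (2018). Phase diagram of restricted Boltzmann machines and generalised Hopfield networks with arbitrary priors. arXiv:1702.05882.

Bulso, N. and Roudi, Y. (2021). Restricted Boltzmann machines as models of interacting variables. arXiv:2103.15917.

Choo, H. and Lee, J. O. (2026). Free energy and fluctuations of generalized bipartite Sherrington–Kirkpatrick models and generalized Hopfield models. arXiv:2610.29055.

Genovese, G. (2022). Pattern reconstruction with restricted Boltzmann machines. arXiv:2205.07087.

Hopfield, J. J. (1982). Neural networks and physical systems with emergent collective computational abilities. *Proc. Natl. Acad. Sci. USA*, 79:2554.

Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. American Mathematical Society.

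Martens, J., Chattopadhyay, A., Pitassi, T., and Zemel, R. (2013). On the representational efficiency of restricted Boltzmann machines. *Adv. Neural Inf. Process. Syst.*, 26.

Marton, K. (1986). A simple proof of the blowing-up lemma. *IEEE Trans. Inf. Theory*, 32:445.

Montgomery-Smith, S. J. (1990). The distribution of Rademacher sums. *Proc. Amer. Math. Soc.*, 109:517.

Montúfar, G. and Morton, J. (2015). When does a mixture of products contain a product of mixtures? arXiv:1206.0387.

Montúfar, G. and Rauh, J. (2017). Hierarchical models as marginals of hierarchical models. arXiv:1508.03606.

Reinhart, T. and De les Coves, G. (2026). Going deep, reaching further: What can Boltzmann machines efficiently represent? arXiv:2610.39731.

Smolensky, P. (1986). Information processing in dynamical systems: Foundations of harmony theory. In *Parallel Distributed Processing*, vol. 1. MIT Press.

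Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS*, 81:73.

Talagrand, M. (1998). Rigorous results for the Hopfield model with many patterns. *Probab. Theory Relat. Fields*, 110:177.

Teh, Y. W. and Hinton, G. E. (2001). Rate-coded restricted Boltzmann machines for face recognition. *Adv. Neural Inf. Process. Syst.*, 13.

Valiant, L. G. (1977). Graph-theoretic arguments in low-level complexity. In *Mathematical Foundations of Computer Science*. Springer.
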